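\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbf T}
\newcommand{\ee}{\mathbf e}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Uo}{U^\circ}
\newcommand{\RV}{(\mathrm R_\alpha)}

\title{\bf Scaling limits of critical branching diffusions\\ in general domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
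We consider a critical branching diffusion killed on leaving a domain $D\subset\R^d$. Powell proved that its genealogical tree, conditioned on long survival, rescales to the Brownian continuum random tree if $D$ is bounded and regular and the offspring law has finite variance. We show that it suffices for the ground state of $D$ to be integrable. This covers all domains of finite volume and all uniformly elliptic measurable coefficients. The offspring law may be attracted to any stable law of index $\alpha\in(1,2]$, and the limit is then the $\alpha$-stable tree. We also prove converses. In particular, among domains with a ground state, integrability is necessary for convergence of the tree together with its naturally rescaled length measure. Without it, we give smooth examples with binary branching in which the survival probability decays with any exponent in $(0,1)$, or does not tend to zero.
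\end{abstract}

\section{Introduction}

Let $D\subset\R^d$ be a domain, that is, a non-empty connected open set, and let
\[
L=\frac12\sum_{i,j}\partial_{x_j}(a^{ij}\partial_{x_i}),
\]
where the matrix $(a^{ij})$ is symmetric, measurable, bounded and uniformly elliptic. In a branching diffusion, each particle follows the diffusion generated by $L$ and is removed when it leaves $D$. At rate $\beta$ it is replaced, where it stands, by a random number of independent particles. This number has the law of a variable $A$ with $m=\E(A)\in(1,\infty)$. We write $\P^x$ for the law of the system started from one particle at $x$, $N_t$ for the set of particles alive at time $t$, and $X_i(t)$ for the position of $i\in N_t$.

We assume throughout that $D$ has a \emph{ground state}: the bottom $\lambda$ of the spectrum of $-L$ in $L^2(D)$, with Dirichlet conditions, is an eigenvalue. Its positive eigenfunction $\vp$, normalised by $\|\vp\|_2=1$, is then bounded. We always work at the critical rate $\beta=\lambda/(m-1)$.

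The object of interest is the genealogical tree $\T$, the rooted plane real tree whose edge lengths are the lifetimes of the particles. Powell \cite{Po19} proved that $t^{-1}\T$, given $|N_t|>0$, converges to a conditioned Brownian continuum random tree (CRT) in the Gromov--Hausdorff sense. Her hypotheses are that $D$ is bounded and $C^1$, that $a^{ij},\vp\in C^1(\overline D)$, and that $\E(A^2)<\infty$. She asked what happens in very irregular or unbounded domains \cite[Question 1.8]{Po19}. Our aim is to find the conditions on $D$ and $A$ that govern such a limit theorem.

The offspring law enters through the functions
\[
\psi(s)=\beta\,\E\big[(1-s)^A-1+sA\big],\qquad \Psi(s)=\int_D\psi(s\vp(x))\vp(x)\,dx,
\]
defined for small $s\ge0$. For $\alpha\in(1,2]$, consider the condition
\begin{equation}\tag{$\mathrm R_\alpha$}
\Psi\text{ is regularly varying at $0$ with index }\alpha .
\end{equation}
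It holds whenever $A$ is in the domain of attraction of an $\alpha$-stable law (see Section \ref{sec:bd}). Define $a(t)$, for large $t$, by
\[
\frac{\Psi(a(t))}{a(t)}=\frac1{(\alpha-1)t}.
\]
If $\E(A^2)<\infty$, then $\alpha=2$ and $ta(t)\to2/\big(\beta\,\E[A(A-1)]\int\vp^3\big)$.

Let $|\T|$ be the total length of $\T$. Explore $\T$ in depth first order at unit speed, without backtracking, and let $H_r$ be the height reached at time $r$, with $H_r=0$ for $r\ge|\T|$. Let $\ee$ be an excursion of the height process with branching mechanism $\theta\mapsto\theta^\alpha/(\alpha-1)$, conditioned to reach height $1$, and let $\zeta$ be its duration. It codes the conditioned $\alpha$-stable tree $\T_\ee$, which carries a mass measure of total mass $\zeta$. For $\alpha=2$ this is the CRT of \cite{Po19}.

\begin{thm}\label{thm:main}
Suppose that $\vp\in L^1(D)$ and that $\RV$ holds, and put $\ell_t=\|\vp\|_1\,t/a(t)$. Then for every $x\in D$, as $t\to\infty$,
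\begin{equation}\label{eq:kol}
\P^x(|N_t|>0)\sim\vp(x)a(t),
\end{equation}
and under $\P^x(\,\cdot\mid|N_t|>0)$,
\begin{equation}\label{eq:height}
\Big(\big(t^{-1}H_{r\ell_t}\big)_{r\ge0},\ |\T|/\ell_t\Big)\longrightarrow(\ee,\zeta)
\end{equation}
in distribution, for the uniform topology. In particular, $\T$ with distances divided by $t$ and length measure divided by $\ell_t$ converges to $\T_\ee$ in the rooted Gromov--Hausdorff--Prohorov topology.
\end{thm}

\begin{remark}
Every domain of finite volume has an integrable ground state, whatever its boundary. Lemma \ref{lem:ground} gives a further class of unbounded domains. The theorem does not require a spectral gap.
\end{remark}

One might expect the existence of a ground state to be enough, since it already makes the diffusion conditioned to stay in $D$ positive recurrent. The next theorem shows that integrability is needed.

\begin{thm}\label{thm:domain}
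Suppose that $\RV$ holds, and let $x\in D$. Under $\P^x(\,\cdot\mid|N_t|>0)$:
\begin{enumerate}[(a)]
\item $t^{-1}\T$ converges in distribution to $\T_\ee$ in the rooted Gromov--Hausdorff topology if and only if \eqref{eq:kol} holds;
\item if this convergence holds and $\vp\notin L^1(D)$, then $|\T|\,a(t)/t\to\infty$ in probability.
\end{enumerate}
Consequently, Gromov--Hausdorff--Prohorov convergence to $\T_\ee$, with lengths measured on the scale $t/a(t)$, holds if and only if $\vp\in L^1(D)$.
\end{thm}

The condition on the offspring law is also necessary, apart from one degenerate case.

\begin{thm}\label{thm:offspring}
Suppose that $\vp\in L^1(D)$. Suppose that for some $x$, under $\P^x(\,\cdot\mid|N_t|>0)$, the tree $t^{-1}\T$ converges in distribution in the rooted Gromov--Hausdorff topology to a compact tree whose height is not almost surely $1$. Then $\RV$ holds for some $\alpha\in(1,2]$, and the limit is $\T_\ee$.
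\end{thm}

Finally, we exhibit other behaviours that occur when $\vp\notin L^1(D)$. Fix an integer $k\ge1$ and a number $\gamma>k/2$. Let $g$ be smooth and positive on $\R^k$, with $g(y)=|y|^{-\gamma}$ for $|y|\ge1$. Put $W=-\Delta g/(2g)$ and $\lambda=1+\|W\|_\infty$, and take
\begin{equation}\label{eq:example}
D=\R^k\times(0,\pi),\qquad L=\tfrac12\Delta_y+(\lambda-W(y))\,\partial_z^2,\qquad A=2 .
\end{equation}
The ground state is a multiple of $g(y)\sin z$. It is integrable exactly when $\gamma>k$.

\begin{thm}\label{thm:examples}
For the system \eqref{eq:example} and every $x\in D$, the following hold.
\begin{enumerate}[(a)]
\item The conditioned trees $t^{-1}\T$ converge to the conditioned CRT, in the rooted Gromov--Hausdorff topology, if and only if $\gamma>k$.
\item If $k-4<\gamma<k$, then $\P^x(|N_t|>0)\asymp t^{-1+(k-\gamma)/4}$.
\item If $\gamma<k-4$, the critical process survives forever with positive probability.
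\end{enumerate}
\end{thm}

The choice $k=\gamma=1$ gives a planar strip in which $\vp\in L^r$ for every $r>1$ and the CRT limit fails. For $k=8$, every exponent in $(0,1)$ occurs in (b).

\subsection{Context}

For Galton--Watson trees, convergence to the CRT is due to Aldous \cite{Al93}, and convergence to stable trees to Duquesne and Le Gall \cite{DLG02}. Slack \cite{Sl68,Sl72} found the survival asymptotics under regular variation, and showed that regular variation is necessary for a non-degenerate Yaglom limit. Finitely many types were treated by Miermont \cite{Mi08} and, with infinite variance, by Berzunza \cite{Be18}.

Two recent papers extend the theorem of \cite{Po19}. Horton and Powell \cite{HP26} obtain the CRT for branching Markov processes with finite variance. They assume that the mean semigroup, divided by $\vp$, converges uniformly and exponentially fast, and that $\vp^2$ is in the domain of the extended generator. For a killed diffusion the first assumption is a large-time form of intrinsic ultracontractivity, a property that some bounded domains lack \cite{DS84}. Foutel-Rodier \cite{FR24} works in discrete time under a weaker uniform convergence assumption, which calls for no boundary regularity. He assumes offspring moments of all orders, and takes the survival estimate as a hypothesis for the Gromov--Hausdorff--Prohorov statement. Both papers allow non-local and space-dependent branching, which we do not consider. Neither gives stable limits or converses, and neither applies to \eqref{eq:example} with $\gamma>k$, where the mean semigroup does not converge uniformly. With infinite variance, survival estimates and Yaglom limits are known under uniform assumptions on the mean semigroup; see \cite{AH83,CKM25}. Condition $\RV$ is the one used in \cite{CKM25}.

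Our method is closest to that of de Rapha\'elis \cite{dR17}, who builds on \cite{Mi08} to treat countably many types. He cuts the tree at the returns to a fixed type and compares it with a single-type tree; see also \cite{dR16} for stable limits of trees with edge lengths, and \cite{SS18} for Crump--Mode--Jagers forests. Besides summability of the left eigenvector, \cite{dR17} assumes two tail bounds of order $o(t^{-2})$, one for the height of a piece and one for the size-biased return time. We deduce the first from $\vp\in L^1$, show that it is necessary, and dispense with the second. The role of the threshold $t^{-2}$ for survival probabilities is known for processes with overlapping generations \cite{Sa21}. The phenomenon in Theorem \ref{thm:examples}(c) is related to a result of Rossi and Tough \cite{RT26}, who find global survival without local survival for branching Brownian motion with a Hardy potential.

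We do not treat domains without a ground state, nor limits of height exactly $1$ in Theorem \ref{thm:offspring}. We also leave open the following.

\begin{question}
What are the scaling limits of the conditioned trees in \eqref{eq:example} when $k-4<\gamma\le k$?
\end{question}

\subsection{Organisation of the Paper and Main Ideas}

After the preliminaries, Section \ref{sec:skel} uses the splitting method of Nummelin and Athreya--Ney \cite{Nu78,AN78} to cut $\T$ into independent pieces. These are indexed by a critical Galton--Watson tree, the \emph{skeleton}. Its offspring law is described by $\Psi$, and the mean length of a piece is proportional to $\|\vp\|_1$.

Section \ref{sec:surv} contains the two main estimates. First, if $\vp\in L^1$ then tall pieces are negligible. The return time may have no moment beyond the first, so this does not come from a linear estimate. We use the nonlinear term instead: a survival probability that is concentrated where $\vp$ has little mass must decay quickly. Second, if tall pieces are negligible then heights in $\T$ are uniformly close to a multiple of the generation in the skeleton. This follows from a stopping line argument that needs only the law of large numbers.

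Section \ref{sec:conv} proves Theorem \ref{thm:main}. Section \ref{sec:converse} proves the converses, by showing that tall pieces would increase the survival probability and make the tree branch too near its root. Section \ref{sec:ex} treats the examples.

\section{Preliminaries}

We write $(g,g')=\int_Dgg'$. The letters $c,C$ denote positive constants that may change from line to line.

\subsection{Spectral Theory and Diffusions}

Extend $(a^{ij})$ by the identity outside $D$. The diffusion generated by $L$ exists from every starting point \cite{St88}. Let $P_t$ be its semigroup with killing outside $D$. We use the following standard facts \cite{Da89,Mo64,St88}. The kernel $p_t(x,y)$ of $P_t$ is symmetric, continuous and strictly positive on $D\times D$, and at most $Ct^{-d/2}$. The parabolic Harnack inequality gives, for each compact $F\subset D$,
\begin{equation}\label{eq:harnack}
p_1(x,\cdot)\le C_F\,p_2(x',\cdot)\qquad(x,x'\in F).
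\end{equation}
A ground state is bounded, continuous and strictly positive, $\lambda>0$, and $P_t\vp=e^{-\lambda t}\vp$ everywhere in $D$.

\begin{lemma}\label{lem:ground}
If $D$ has finite volume, it has an integrable ground state. A ground state is also integrable if removing some closed ball from $D$ leaves a set whose Dirichlet spectrum has infimum larger than $\lambda$.
\end{lemma}

\begin{proof}
In the first case $P_1$ is Hilbert--Schmidt and $L^2(D)\subset L^1(D)$. For the second we use Agmon's argument \cite{Ag82}. Let $\eta$ be bounded and Lipschitz, and vanish near the ball. Testing the eigenvalue equation against $\eta^2\vp$ gives $c\|\eta\vp\|_2^2\le\|\vp\nabla\eta\|_2^2$. Take $\eta=\min(e^{\eps|x|},n)$ outside a larger ball, with $\eps$ small, and let $n\to\infty$. Then $e^{\eps|x|}\vp\in L^2$, so $\vp\in L^1$.
\end{proof}

\subsection{Branching diffusions}\label{sec:bd}

Put $T_t=e^{\lambda t}P_t$. For measurable $g:D\to[0,1]$ we have $\E^x\sum_{i\in N_t}g(X_i(t))=T_tg(x)$. The nonlinear semigroup $U_tg(x)=\E^x[1-\prod_{i\in N_t}(1-g(X_i(t)))]$ satisfies
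\begin{equation}\label{eq:mild}
U_tg=T_tg-\int_0^tT_{t-r}\,\psi(U_rg)\,dr ,
\end{equation}
by conditioning on the first branching time. We write $u(t,x)=U_t1(x)=\P^x(|N_t|>0)$. The height of a point $p\in\T$ is $h(p)$, and $\hgt(\T)$ is the supremum of the heights. Thus $|N_t|>0$ if and only if $\hgt(\T)>t$.

Let $Y$ be a non-negative integer random variable with finite mean, and put $F(s)=\E[(1-s)^Y-1+sY]$ for $s\in[0,1]$. Then $F(0)=F'(0)=0$, and $F''$ is non-negative and non-increasing. Hence
\begin{equation}\label{eq:convex}
b^2F(s)\le F(bs)\le bF(s)\quad(0\le b\le1),\qquad sF'(s)\le2F(s).
\end{equation}
This applies to $\psi$, which is positive on $(0,1]$. It follows that $\Psi\asymp\psi$ near $0$.

The law of $A$ is attracted to an $\alpha$-stable law if and only if $\psi$ is regularly varying with index $\alpha$ \cite[Chapter 8]{BGT87}. In that case \eqref{eq:convex} and dominated convergence give $\Psi(s)\sim\psi(s)\int\vp^{1+\alpha}$, so $\RV$ holds.

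\subsection{Galton--Watson trees and stable trees}

Let $\tau$ be a Galton--Watson tree whose offspring variable $\xi$ has mean one and is not constant. Write $Z_n$ for the size of generation $n$, $|v|$ for the generation of a vertex $v$, and
\[
f(s)=\E(1-s)^\xi-1+s,\qquad G(t)=\P(Z_{\lceil t\rceil}>0).
\]
Then $G(n+1)=G(n)-f(G(n))$. By \eqref{eq:convex}, for $j<n$,
\[
\frac1{G(j+1)}-\frac1{G(j)}\le\frac{f(G(j))}{G(1)G(j)^2}\le\frac{f(G(n))}{G(1)G(n)^2}.
\]
Summing over $j$ gives, for every such offspring law,
\begin{equation}\label{eq:lower}
f(G(t))\ge c\,G(t)/t\qquad(t\ge1).
\end{equation}
List the vertices in depth first order as $v_0,\dots,v_{\#\tau-1}$, put $|v_j|=0$ for $j\ge\#\tau$, and set $M_n=n/G(n)$. We quote the following results.

\begin{propn}\label{prop:GW}
Suppose that $f$ is regularly varying at $0$ with index $\alpha\in(1,2]$.
\begin{enumerate}[(a)]
\item \cite{Sl68} We have $nf(G(n))/G(n)\to1/(\alpha-1)$, and $G$ is regularly varying with index $-1/(\alpha-1)$. Given $Z_n>0$, the variable $G(n)Z_n$ converges in law to $\mathcal W$, where
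\[
\phi(z):=1-\E e^{-z\mathcal W}=z(1+z^{\alpha-1})^{-1/(\alpha-1)}.
\]
\item \cite[Theorem 2.3.2; Proposition 2.5.2 and its proof]{DLG02} Given $Z_n>0$,
\[
\Big(\big(n^{-1}|v_{\lfloor rM_n\rfloor}|\big)_{r\ge0},\ \#\tau/M_n\Big)\longrightarrow(\ee,\zeta)
\]
in distribution. In particular $n^{-1}\tau\to\T_\ee$ in the rooted Gromov--Hausdorff topology.
\item \cite[Sections 1.4 and 2.7]{DLG02} The process $\ee$ is continuous, and $\P(\hgt(\T_\ee)>b)=b^{-1/(\alpha-1)}$ for $b\ge1$. The most recent common ancestor of the points of $\T_\ee$ at height $1$ has a height that is uniform on $[0,1]$.
\end{enumerate}
\end{propn}

\section{The Galton--Watson Skeleton}\label{sec:skel}

In this section $\vp$ need not be integrable, and $\RV$ is not assumed.

\subsection{Regeneration}

A \emph{block} consists of the part of $\T$ below height $1$, together with the ordered positions $x_1,\dots,x_J$ of the particles alive at time $1$. Let $\Pi_x$ be its law under $\P^x$. The tree $\T$ is built by attaching independent blocks at integer heights.

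Fix a closed ball $B\subset D$, and let $\nu$ be the uniform law on $B$. Let $\chi$ be a positive multiple of $\mathbf 1_B$, so small that
\[
2\chi(x)\nu(dy)\le e^{-\beta}p_1(x,y)\,dy .
\]
The right side is the contribution of the event that the initial particle does not branch before time $1$. So we may write
\[
\Pi_x=\chi(x)\Pi^*+\Pi^\circ_x ,
\]
where $\Pi_x^\circ$ is a positive measure, and under $\Pi^*$ the block is a unit segment whose endpoint has position distributed as $\nu$. Each time we sample a block, we record which of the two terms it came from. We call the endpoint of a $\Pi^*$-block a \emph{fresh point}.

Cutting $\T$ at its fresh points divides it into \emph{pieces}. We regard a piece as a plane tree with marked leaves, and forget the spatial positions. Let $V$ be the height of the first piece, $\Lambda$ its length, and $\xi$ its number of fresh points. The position at a fresh point has law $\nu$ and is independent of the piece that ends there. Hence, given the first piece, the subtrees above its fresh points are independent with law $\P^\nu=\int\P^x\nu(dx)$. Under $\P^\nu$ the pieces are therefore i.i.d.\ and indexed by a Galton--Watson tree $\tau$ with offspring variable $\xi$. This is the skeleton. From now on $f$, $G$ and $Z_n$ refer to it, and $\P,\E$ stand for $\P^\nu,\E^\nu$.

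The linear and nonlinear operators associated with $\Pi^\circ$ are
\[
Kg=T_1g-\chi\,\nu(g),\qquad \Uo g=U_1g-\chi\,\nu(g).
\]
Both are monotone, and $K$ has a symmetric kernel. By the choice of $\chi$,
\begin{equation}\label{eq:Uo}
\tfrac12e^{-\beta}P_1g\le\Uo g\le Kg .
\end{equation}
Put $c_1=\nu(\vp)$ and $c_2=(\chi,\vp)$. If $(\vp,g)<\infty$, then \eqref{eq:mild} and $T_t\vp=\vp$ give the basic identity
\begin{equation}\label{eq:balance}
(\vp,\Uo g)=(\vp,g)-c_2\nu(g)-\mathcal R(g),\qquad \mathcal R(g):=\int_0^1(\vp,\psi(U_rg))\,dr .
\end{equation}

\subsection{The law of a piece}

\begin{lemma}\label{lem:means}
We have $K^n\vp\downarrow0$ pointwise, and
\[
\E^x\xi=\vp(x)/c_1,\qquad \E\xi=1,\qquad \E\Lambda=\|\vp\|_1/c_2 .
\]
The probability law $(\nu K^{n-1}\chi)_{n\ge1}$ on the positive integers has mean $\mu:=1/(c_1c_2)$.
\end{lemma}

\begin{proof}
Iterating $\vp=K\vp+c_1\chi$ gives $\vp=K^n\vp+c_1\sum_{j<n}K^j\chi$. So $K^n\vp$ decreases to a function $g=Kg$. Pairing with $\vp$ gives $\nu(g)=0$. Then $\nu(P_1g)=0$ by \eqref{eq:Uo}, so $g=0$ almost everywhere, and $g=Kg=0$ everywhere. Using the symmetry of $K$ for the second formula, we obtain
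\[
\sum_{j\ge0}K^j\chi=\frac\vp{c_1},\qquad \sum_{j\ge0}\nu K^j=\frac{\vp(x)\,dx}{c_2}.
\]
The first piece has on average $K^{n-1}\chi(x)$ fresh points at height $n$, which gives $\E^x\xi$. A block has mean length $\int_0^1T_r1\,dr$, so $\E\Lambda=c_2^{-1}\int_0^1(\vp,T_r1)\,dr=\|\vp\|_1/c_2$. Finally,
\[
\sum_nn\,\nu K^{n-1}\chi=\sum_{i,j\ge0}\nu K^iK^j\chi=\frac{(\vp,\vp)}{c_1c_2}.\qedhere
\]
\end{proof}

Let $(S_n)$ be a random walk from $0$ with this step law, and let $\sigma_v$ be the height in $\T$ of the root of the piece $v\in\tau$. By induction on $n$ we have the many-to-one formula
\begin{equation}\label{eq:mto}
\E\sum_{|v|=n}F\big((\sigma_w)_{w\preceq v}\big)=\E F(S_0,\dots,S_n),\qquad F\ge0,
\end{equation}
where $w\preceq v$ means that $w$ is $v$ or an ancestor of $v$. The steps are at least $1$, so $\mu\ge1$.

\begin{lemma}\label{lem:f}
As $\theta\downarrow0$, $f(\theta)\sim\Psi(\theta/c_1)/c_2$. In particular $f\asymp\psi$ near $0$.
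\end{lemma}

\begin{proof}
Let $w_\theta(x)=1-\E^x(1-\theta)^\xi$ and $s=\theta/c_1$. Then $w_\theta\le s\vp$ and $w_\theta/s\to\vp$ pointwise. Conditioning on the first block gives $w_\theta=\theta\chi+\Uo w_\theta$. Since $f(\theta)=\theta-\nu(w_\theta)$, the identity \eqref{eq:balance} becomes $c_2f(\theta)=\mathcal R(w_\theta)$.

Write $U_rw_\theta=b_\theta\,s\vp$, where $b_\theta=b_\theta(r,x)$. As $T_r\vp=\vp$, we have $b_\theta\le1$, and $b_\theta\to1$ pointwise by dominated convergence. By \eqref{eq:convex},
\[
0\le\Psi(s)-\mathcal R(w_\theta)\le\int_0^1\!\!\int_D(1-b_\theta^2)\psi(s\vp)\vp\le C\psi(s)\int_0^1\!\!\int_D(1-b_\theta^2)\vp^2=o(\Psi(s)).\qedhere
\]
\end{proof}

Under $\RV$, Proposition \ref{prop:GW} therefore applies to the skeleton. Since $f(\theta)/\theta\sim\mu\Psi(s)/s$ with $s=\theta/c_1$, part (a) gives
\begin{equation}\label{eq:Ga}
G(t/\mu)\sim c_1a(t).
\end{equation}

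\section{Survival at Criticality}\label{sec:surv}

We compare $G$ with the three probabilities
\[
Q(t)=\P(|N_t|>0),\qquad q(t)=\P(V>t),\qquad \bar q(t)=\P(\text{some piece has height}>t).
\]
Clearly $G\le Q$ and $q\le\bar q\le Q$. We also write $q_n(x)=\P^x(V>n)$, so that $q_0=1$ and $q_{n+1}=\Uo q_n$.

Call a positive function $R$ a \emph{gauge} if it is regularly varying at infinity with negative index and $G=O(R)$. We will take $R=G$ for Theorem \ref{thm:main} and $R=Q$ for Theorem \ref{thm:offspring}. By \eqref{eq:convex}, \eqref{eq:lower} and Lemma \ref{lem:f}, every gauge satisfies
\begin{equation}\label{eq:gauge}
\psi(R(t))\asymp f(R(t))\ge c\,R(t)/t\qquad\text{for large }t.
\end{equation}
We will twice use an elementary fact. If $b>1$, $F\ge0$ is locally bounded, and $F(t)\le\eps(t)+\frac12F(t/b)$ for large $t$, then $\limsup F\le2\limsup\eps$.

\subsection{Tall pieces}

\begin{propn}\label{prop:tall}
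If $\vp\in L^1(D)$ and $R$ is a gauge, then $q(t)=o(R(t)/t)$.
\end{propn}

\begin{proof}
Let $b_n=(\vp,q_n)$, which is finite. By \eqref{eq:balance},
\begin{equation}\label{eq:bn}
b_n-b_{n+1}=c_2q(n)+\mathcal R(q_n).
\end{equation}
We will use the term $\mathcal R(q_n)$ to bound $b_n$, and then the other term to bound $q$.

Let $N\le n<2N$ and $r\in[0,1]$. Then
\[
q_{3N}\le q_{n+1+N}\le K^Nq_{n+1}\le K^NT_{1-r}U_rq_n .
\]
By symmetry, $b_{3N}\le(T_{1-r}K^N\vp,\,U_rq_n)$. The weight $T_{1-r}K^N\vp$ is at most $\vp$. Its integral is at most $\eta_N:=e^\lambda\int K^N\vp$, and $\eta_N\to0$ by Lemma \ref{lem:means}, because $\vp\in L^1$.

Since $\psi(s)/s$ increases, $s\le y+\psi(s)\,y/\psi(y)$ for all $s\in[0,1]$ and $y\in(0,1]$. Apply this with $s=U_rq_n$, and average over $r$ and $n$. By \eqref{eq:bn} the sum of the $\mathcal R(q_n)$ is at most $b_N$, so
\[
b_{3N}\le\eta_Ny+\frac{y}{N\psi(y)}\,b_N .
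\]
Fix $\delta>0$ and take $y=R(\delta N)$. By \eqref{eq:gauge}, for large $N$,
\[
b_{3N}\le o(R(N))+C\delta\,b_N ,
\]
with $C$ independent of $\delta$. For small $\delta$, the function $F(t)=b_{\lfloor t\rfloor}/R(t)$ thus satisfies $F(t)\le o(1)+\frac12F(t/3)$. Hence $b_N=o(R(N))$. Summing \eqref{eq:bn} over $N\le n<2N$ gives $c_2Nq(2N)\le b_N$, and the result follows.
\end{proof}

\begin{lemma}\label{lem:qbar}
We have $f(\bar q(t))\le q(t)$. If $\bar q(t)\le1/2$, then also $q(t)\le Cf(\bar q(t))$.
\end{lemma}

\begin{proof}
Write $s=\bar q(t)$. The branching property gives $1-s=\E[(1-s)^\xi;V\le t]$, that is,
\[
f(s)=\E[(1-s)^\xi;V>t].
\]
This proves the first bound. For the second, $(1-s)^j\ge e^{-4}$ when $js<2$, and $(1-s)^j-1+js\ge1$ when $js\ge2$. So $q(t)\le e^4f(s)+\P(\xi s\ge2)\le(e^4+1)f(s)$.
\end{proof}

\subsection{Comparison with the skeleton}

For $p\in\T$ let $v(p)\in\tau$ be the piece containing $p$, where a fresh point belongs to the piece above it. Put
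\[
\Gamma=\sup_{p\in\T}\big|h(p)-\mu|v(p)|\big| .
\]

\begin{propn}\label{prop:compare}
Let $R$ be a gauge with $q(t)=o(R(t)/t)$. Then $\P(\Gamma>\delta t)=o(R(t))$ for every $\delta>0$.
\end{propn}

\begin{proof}
By Lemma \ref{lem:qbar} and \eqref{eq:gauge}, $f(\bar q(t))=o(f(R(t)))$. Hence $\bar q=o(R)$, by \eqref{eq:convex}.

Fix $n,r>0$. Call $v\in\tau$ \emph{deviant} if $|v|\le n$ and $v$ is the first vertex on its ancestral line with $|\sigma_v-\mu|v||>r$. By \eqref{eq:mto}, the mean number of deviant vertices is
\[
\pi(n,r):=\P\Big(\max_{j\le n}|S_j-\mu j|>r\Big).
\]
Whether $v$ is deviant depends only on the pieces of its strict ancestors. So, outside an event of probability at most
\begin{equation}\label{eq:bad}
G(n)+\bar q(r)+\pi(n,r)Q(r),
\end{equation}
three things hold: $\hgt(\tau)<n$; every piece has height at most $r$; and the subtree of $\T$ starting with any deviant piece has height at most $r$.

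We claim that then $\Gamma\le3\mu r$. If no $w\preceq v(p)$ is deviant, then $|h(p)-\mu|v(p)||\le2r$. Otherwise let $w$ be the parent of the deviant vertex on this line. Then $|\sigma_w-\mu|w||\le r$ and $0\le h(p)-\sigma_w\le2r$. Each generation adds at least $1$ to the height, so also $0\le|v(p)|-|w|\le2r$. The claim follows.

First take $n=r=t/(4\mu)$. Outside the bad event $\hgt(\T)\le t$, and $\pi(n,r)\to0$ by the strong law of large numbers. Therefore
\[
Q(t)\le O(R(t))+o(1)\,Q(t/(4\mu)),
\]
which gives $Q=O(R)$. Now take $r=\delta t/(3\mu)$ and $n=bt$ for a constant $b$. The last two terms of \eqref{eq:bad} are $o(R(t))$. The first is at most $CR(bt)$, and $\lim_tR(bt)/R(t)$ tends to $0$ as $b\to\infty$.
\end{proof}

\begin{cor}\label{cor:compare}
Let $R$ be $G$ or $Q$. Suppose that $R$ is a gauge and that $q(t)=o(R(t)/t)$. Then $Q(t)\sim G(t/\mu)$. The laws $\P(\,\cdot\mid|N_t|>0)$ and $\P(\,\cdot\mid Z_{\lceil t/\mu\rceil}>0)$ are at total variation distance $o(1)$, and under either of them $\Gamma/t\to0$ in probability.
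\end{cor}

\begin{proof}
We have $|\hgt(\T)-\mu\hgt(\tau)|\le\Gamma$. So, up to events of probability $o(R(t))$, the event $\{|N_t|>0\}$ lies between $\{\hgt(\tau)\ge(1+\delta)t/\mu\}$ and $\{\hgt(\tau)\ge(1-\delta)t/\mu\}$. Use the regular variation of $R$ and let $\delta\downarrow0$.
\end{proof}

\subsection{Changing the starting point}

By \eqref{eq:harnack} and \eqref{eq:Uo}, $U_1g(x)\le C_F\,\Uo\Uo g(x')$ for $x,x'$ in a compact set $F$. Take $F=B\cup\{x\}$, and let $g$ be $u(t,\cdot)$ or $q_n$. With $C$ depending on $x$, we get
\begin{equation}\label{eq:start}
u(t+1,x)\le CQ(t+2),\qquad Q(t+1)\le Cu(t+2,x),\qquad q_{n+1}(x)\le Cq(n+2).
\end{equation}

\begin{lemma}\label{lem:start}
Suppose that $Q$ or $u(\cdot,x)$ is regularly varying with negative index. Then $u(t,x)\sim Q(t)\vp(x)/c_1$. Moreover, a tree $\T$ with law $\P^x(\,\cdot\mid|N_t|>0)$ can be coupled with a tree $\T'$ with law $\P(\,\cdot\mid|N_t|>0)$ so that, with probability tending to one, $\T'$ is the subtree above a point of $\T$, and $|\T|-|\T'|$ is tight.
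\end{lemma}

\begin{proof}
By \eqref{eq:start}, $u(\cdot,x)\asymp Q$. By Lemma \ref{lem:qbar}, $q\le Cf(Q)=o(Q)$ for large $t$. So \eqref{eq:start} gives $\P^x(V>\delta t)=o(Q(t))$ for each $\delta>0$. Let $\T_1,\dots,\T_\xi$ be the subtrees above the fresh points of the first piece. Considering their heights, we find
\[
\E^x\big[1-(1-Q(t))^\xi\big]\le u(t,x)\le\P^x(V>\delta t)+Q((1-\delta)t)\,\E^x\xi .
\]
The left side is asymptotic to $Q(t)\E^x\xi$. Regular variation of either function now gives the first claim.

The event $E_t$ that exactly one $\T_i$ has height greater than $t$ implies $|N_t|>0$. Its probability is $Q(t)\E^x[\xi(1-Q(t))^{\xi-1}]\sim u(t,x)$. Given $E_t$, the tall subtree has law $\P(\,\cdot\mid|N_t|>0)$, and we take it as $\T'$. Since $\T_i$ is independent of the rest of the tree,
\[
\P^x(E_t,\ |\T|-|\T'|>b)\le Q(t)\,\E^x\big[\xi;\,|\T|>b\big].
\]
The last expectation tends to $0$ as $b\to\infty$, because extinction is almost sure.
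\end{proof}

\section{Convergence to the Stable Tree: Proof of Theorem \ref{thm:main}}\label{sec:conv}

It remains to relate the exploration of $\T$ to that of $\tau$. We write $o_\P$ and $O_\P$ for bounds in probability. Assume $\RV$.

\begin{lemma}\label{lem:lln}
Let $F$ be an integrable function of a piece. Under $\P(\,\cdot\mid Z_n>0)$,
\[
\max_{j\le\#\tau}\Big|\sum_{i<j}F(v_i)-j\,\E F\Big|=o_\P(M_n).
\]
\end{lemma}

\begin{proof}
Realise the conditioned tree as the first tree with $Z_n>0$ in an i.i.d.\ sequence of trees. Its rank is $O_\P(1/G(n))$. List the pieces of all the trees in depth first order; this list is i.i.d. The first $j$ trees are exhausted when the walk with steps $\xi-1$ first hits $-j$. With space scaled by $G(n)$ and time by $1/M_n$, this walk converges to a centred stable process, which is unbounded below. So the conditioned tree ends within the first $O_\P(M_n)$ terms of the list. The claim now follows from the strong law of large numbers.
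\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The function $G$ is a gauge, so Proposition \ref{prop:tall} and Corollary \ref{cor:compare} apply with $R=G$. Together with \eqref{eq:Ga} and Lemma \ref{lem:start}, they give \eqref{eq:kol}.

By the same results, it is enough to prove \eqref{eq:height} under $\P(\,\cdot\mid Z_n>0)$, with $n=\lceil t/\mu\rceil$. Indeed, the coupling of Lemma \ref{lem:start} changes times and heights by $O_\P(1)$, and $\ee$ is continuous. Write $\Lambda_v$ for the length of the piece $v$. By Lemma \ref{lem:means} and \eqref{eq:Ga},
\[
M_n\,\E\Lambda\sim\frac{t}{\mu c_1a(t)}\cdot\frac{\|\vp\|_1}{c_2}=\ell_t .
\]

We first check that the pieces along any ancestral line have negligible total length. For every $b>0$,
\[
\max_v\sum_{w\preceq v}\Lambda_w\le b(\hgt(\tau)+1)+\sum_{w\in\tau}\Lambda_w\mathbf 1_{\{\Lambda_w>b\}} .
\]
The first term is $O_\P(n)=o_\P(M_n)$. By Lemma \ref{lem:lln}, the second is $\#\tau\,\E[\Lambda;\Lambda>b]+o_\P(M_n)$. Letting $b\to\infty$ shows that the left side is $o_\P(M_n)$.

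The exploration of $\T$ enters the pieces in the order $v_0,v_1,\dots$. Let $v_j$, with $j=j(r)$, be the last one entered by time $r<|\T|$. All earlier pieces other than the ancestors of $v_j$ have been completely explored, so
\[
\sum_{i\le j}\Lambda_{v_i}-\sum_{w\preceq v_j}\Lambda_w\le r\le\sum_{i\le j}\Lambda_{v_i}.
\]
Lemma \ref{lem:lln} therefore gives
\begin{equation}\label{eq:time}
\sup_{r<|\T|}|r-j(r)\E\Lambda|=o_\P(M_n),\qquad |\T|=\#\tau\,\E\Lambda+o_\P(M_n).
\end{equation}

The piece $v$ visited at time $r$ lies on the ancestral line of $v_j$. If $v_{j+1}$ exists, its parent is $v$ or an ancestor of $v$. Hence $|v_{j+1}|-1\le|v|\le|v_j|$, and
\[
\sup_{r<|\T|}\big|H_r-\mu|v_{j(r)}|\big|\le\Gamma+\mu+\mu\max_j\big||v_{j+1}|-|v_j|\big| .
\]
This is $o_\P(t)$, by Corollary \ref{cor:compare}, Proposition \ref{prop:GW}(b) and the continuity of $\ee$. Combining it with \eqref{eq:time} and Proposition \ref{prop:GW}(b) proves \eqref{eq:height}.

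Finally, the points of $\T$ visited at times $r<r'$ are at distance $H_r+H_{r'}-2\inf_{[r,r']}H$, and length measure is the image of Lebesgue measure. Matching the points visited at equal rescaled times turns \eqref{eq:height} into Gromov--Hausdorff--Prohorov convergence, as usual \cite{ADH14}.
\end{proof}

\section{The Converse Theorems}\label{sec:converse}

\subsection{The domain: proof of Theorem \ref{thm:domain}}

We prove part (a) together with a third equivalent condition, which we will need for the examples.

\begin{propn}\label{prop:equiv}
Assume $\RV$ and fix $x\in D$. The following are equivalent:
\begin{enumerate}[(i)]
\item under $\P^x(\,\cdot\mid|N_t|>0)$, $t^{-1}\T\to\T_\ee$ in the rooted Gromov--Hausdorff topology;
\item $u(t,x)\sim\vp(x)a(t)$;
\item $q(t)=o(a(t)/t)$.
\end{enumerate}
\end{propn}

The implication from (ii) to (iii) requires us to rule out that tall pieces typically have very many fresh points. This is the purpose of the next lemma.

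\begin{lemma}\label{lem:tilt}
Assume $\RV$, and let $\theta=\theta_t$ be positive with $\theta_t=O(G(t))$. Then for large integers $t$,
\[
\E[(1-\theta)^\xi;V>t]\ge c\,q(t).
\]
\end{lemma}

\begin{proof}
Put $g_n(x)=\E^x[(1-\theta)^\xi;V>n]$ and $\eps=\theta\|\vp\|_\infty/c_1$. The function $w=w_\theta$ of Lemma \ref{lem:f} is at most $\eps$, and $g_0=1-w$. Conditioning on the first block,
\begin{align*}
g_{n+1}(x)&=\int\Big[\prod_{i\le J}(1-w(x_i))-\prod_{i\le J}\big(1-w(x_i)-g_n(x_i)\big)\Big]d\Pi_x^\circ\\
&\ge\int(1-\eps)^J\Big[1-\prod_{i\le J}(1-g_n(x_i))\Big]d\Pi_x^\circ\\
&\ge\Uo g_n(x)-\int\big(1-(1-\eps)^J\big)\sum_{i\le J}g_n(x_i)\,d\Pi_x .
\end{align*}
Let $\bar J\ge J$ be the population at time $1$ when killing is switched off. Given the unkilled tree, each of its $\bar J$ lines of descent moves as the diffusion. So the last integral is at most $\kappa P_1g_n(x)$, where $\kappa=\E[\bar J(1-(1-\eps)^{\bar J})]$.

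Let $F(s)=\E[(1-s)^{\bar J}-1+s\bar J]$. Equation \eqref{eq:mild} without killing gives $F(\eps)\le e^\lambda\psi(e^\lambda\eps)$. By \eqref{eq:convex}, Lemma \ref{lem:f} and Proposition \ref{prop:GW}(a),
\[
\kappa\le e^\lambda\eps+F'(\eps)\le C\psi(\eps)/\eps\le C/t .
\]
By \eqref{eq:Uo} it follows that $g_{n+1}\ge(1-C/t)\Uo g_n$. Since $\Uo(bg)\ge b\,\Uo g$ for $b\in[0,1]$, induction gives $g_n\ge(1-\eps)(1-C/t)^nq_n$. Take $n=t$ and integrate against $\nu$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:equiv}]
We start with a bound that always holds. The steps of $S$ are positive, so by \eqref{eq:mto} and Chernoff's inequality, for fixed $\delta>0$,
\begin{equation}\label{eq:chernoff}
\P(Z_n>0,\ |N_t|=0)\le\P(S_n\le t)\le e^{-ct},\qquad n=\lceil(1+\delta)t/\mu\rceil .
\end{equation}
In particular $\liminf Q(t)/G(t/\mu)\ge1$.

\medskip\noindent\emph{(iii) implies (i).} Corollary \ref{cor:compare} applies with $R=G$. The most recent common ancestor of $p,p'\in\T$ lies in the piece that is the most recent common ancestor of $v(p),v(p')$. So the correspondence $\{(p,v(p))\}$ between $\T$ and $\mu\tau$ has distortion at most $4\Gamma$. Now use Proposition \ref{prop:GW}(b) and Lemma \ref{lem:start}.

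\medskip\noindent\emph{(i) implies (ii).} Convergence of the heights and Proposition \ref{prop:GW}(c) show that $u(\cdot,x)$ is regularly varying with index $-1/(\alpha-1)$. By Lemma \ref{lem:start}, the convergence in (i) also holds under $\P(\,\cdot\mid|N_t|>0)$, and it suffices to prove $Q(t)\sim G(t/\mu)$. If this fails, then for some $\rho>1$ we have $Q(t)\ge\rho\,G(t/\mu)$ along a sequence of times, to which we restrict.

Fix $z\in(0,1)$ and choose $n=n(t)$ with $zG(n)\sim Q(t)$. By regular variation, $\limsup\mu n/t\le(z/\rho)^{\alpha-1}$. Let $Y$ be the number of vertices in generation $n$ at which a subtree of $\T$ of height greater than $t$ starts. Given $Z_n$, it is binomial with parameters $Z_n$ and $Q(t)$. By Proposition \ref{prop:GW}(a),
\[
\frac{\P(Y\ge2)}{Q(t)}\longrightarrow\frac{\phi(z)-z\phi'(z)}z=\frac{z^{\alpha-1}}{(1+z^{\alpha-1})^{\alpha/(\alpha-1)}} .
\]
Let $(z/\rho)^{\alpha-1}<\delta<1$. The mean number of these vertices with $\sigma_v>\delta t$ is $Q(t)\P(S_n>\delta t)=o(Q(t))$. So, up to an event of probability $o(Q(t))$, $Y\ge2$ implies that $|N_t|>0$ and that $t^{-1}\T$ has two points of height at least $1$ whose most recent common ancestor has height at most $\delta$.

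This last property defines a closed set in the rooted Gromov--Hausdorff topology. By Proposition \ref{prop:GW}(c), $\T_\ee$ has it with probability $\delta$. The portmanteau theorem, followed by $\delta\downarrow(z/\rho)^{\alpha-1}$, gives
\[
(1+z^{\alpha-1})^{-\alpha/(\alpha-1)}\le\rho^{1-\alpha}.
\]
This is false for small $z$.

\medskip\noindent\emph{(ii) implies (iii).} By Lemma \ref{lem:start} and \eqref{eq:Ga}, $Q(t)\sim G(t/\mu)$. Let $t$ be a large integer, and put $n_0=\lceil t/(2\mu)\rceil$ and $\theta=G(n_0)+Q(t)=O(G(t))$. Let $z_j$ be the probability that either $Z_{n_0+j}>0$, or some piece of generation less than $j$ has height greater than $t$. Then $z_0=G(n_0)$ and $z_j\le\theta$. The branching property gives
\[
z_{j+1}=z_j-f(z_j)+\E[(1-z_j)^\xi;V>t].
\]
Put $d_j=z_j-G(n_0+j)\ge0$. Since $f$ is convex and $f'(\theta)\le C/t$, Lemma \ref{lem:tilt} yields
\[
d_{j+1}\ge(1-C/t)d_j+c\,q(t).
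\]
With $n=\lceil(1+\delta)t/\mu\rceil$ it follows that $d_{n-n_0}\ge c\,tq(t)$, where $c$ does not depend on $\delta$. On the other hand, by \eqref{eq:chernoff},
\[
d_{n-n_0}\le Q(t)-G(n)+o(G(t))=\big(1-(1+\delta)^{-1/(\alpha-1)}+o(1)\big)G(t/\mu).
\]
Letting $\delta\downarrow0$ proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:domain}]
Part (a) is contained in Proposition \ref{prop:equiv}. In the situation of (b), condition (iii) holds. By Corollary \ref{cor:compare} and Lemma \ref{lem:start}, we may therefore work under $\P(\,\cdot\mid Z_n>0)$ with $n=\lceil t/\mu\rceil$. For every $b>0$, Lemma \ref{lem:lln} gives
\[
|\T|\ge\#\tau\,\E[\Lambda\wedge b]-o_\P(M_n).
\]
Here $\#\tau/M_n$ converges in law to $\zeta>0$, $M_n\asymp t/a(t)$, and $\E\Lambda=\infty$ by Lemma \ref{lem:means}. Letting $b\to\infty$ proves (b). The final assertion follows from (b) and Theorem \ref{thm:main}.
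\end{proof}

\subsection{The offspring law: proof of Theorem \ref{thm:offspring}}

\begin{proof}[Proof of Theorem \ref{thm:offspring}]
For all but countably many $b>1$, the ratio $u(bt,x)/u(t,x)$ converges to the probability that the limit tree has height greater than $b$. This is positive for $b$ near $1$ and tends to $0$ as $b\to\infty$. By the characterisation theorem \cite[Theorem 1.4.1]{BGT87}, $u(\cdot,x)$ is regularly varying with some index $-\rho<0$. By Lemma \ref{lem:start} so is $Q$, and hence $Q$ is a gauge. Proposition \ref{prop:tall} and Corollary \ref{cor:compare} give $G(t/\mu)\sim Q(t)$, so $G$ is regularly varying with index $-\rho$.

The differences $G(n)-G(n+1)=f(G(n))$ are monotone. By the monotone density theorem \cite[Section 1.7]{BGT87}, $f(G(n))\sim\rho\,G(n)/n$. Since $G(n+1)\sim G(n)$ and $f$ is monotone, $f$ is regularly varying with index $\alpha=1+1/\rho$. By \eqref{eq:convex}, $\alpha\le2$. Lemma \ref{lem:f} gives $\RV$, and Theorem \ref{thm:main} identifies the limit.
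\end{proof}

\section{Non-integrable Ground States: Proof of Theorem \ref{thm:examples}}\label{sec:ex}

Consider the system \eqref{eq:example}. Here $\beta=\lambda$, $\psi(s)=\lambda s^2$, $f(s)\asymp s^2$ and $a(t)\asymp1/t$. For smooth $F$,
\begin{equation}\label{eq:reduce}
(L+\lambda)\big(F(y)\sin z\big)=\big(\tfrac12\Delta F+WF\big)(y)\sin z .
\end{equation}
So $g(y)\sin z$ is a positive eigenfunction in $H_0^1(D)$ with eigenvalue $\lambda$, and hence a multiple of the ground state. If $\gamma>k$, Theorem \ref{thm:main} applies. From now on let $k/2<\gamma\le k$, and choose the ball $B$ inside $\{|y|<1\}$.

\subsection{Lower bounds}

We bound $q$ from below by a second moment argument for particles that keep away from $B$. Put $\omega=\gamma+2-k\le2$. On $\{|y|\ge1\}$ we have $W=-\omega\gamma/(2|y|^2)$, and both $|y|^\omega$ and $|y|^{-\gamma}$ solve $\frac12\Delta F+WF=0$. Since $\omega>-\gamma$, the function
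\[
\Phi(y,z)=\big(|y|^\omega-|y|^{-\gamma}\big)\sin z
\]
is positive in $D'=D\cap\{|y|>1\}$ and vanishes on $\partial D'$.

Start from $x=(y,z)\in D'$ and kill particles when they leave $D'$. Let $T'_t$ be the mean semigroup of this process, and let $\Sigma_t$ be the sum of $\Phi$ over its particles at time $t$. The coefficients are bounded and $\Phi$ has polynomial growth, so \eqref{eq:reduce} and It\^o's formula give $T'_t\Phi=\Phi$. Thus $\E^x\Sigma_t=\Phi(x)$, and the many-to-two formula reads
\begin{equation}\label{eq:second}
\E^x\Sigma_t^2=T'_t(\Phi^2)(x)+2\lambda\int_0^tT'_s(\Phi^2)(x)\,ds .
\end{equation}
Now $\Phi^2\le|y|^{2\omega}\sin z$. By \eqref{eq:reduce}, $T'_s$ acts on the factor depending on $y$ as the Feynman--Kac semigroup of $\frac12\Delta+W$, killed on $\{|y|\le1\}$. Under the $h$-transform by $|y|^\omega$, the radial part becomes a Bessel process $\varrho$ of dimension $k+2\omega=2\gamma+4-k>4$, killed at $1$. Therefore
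\[
T'_s(\Phi^2)(x)\le|y|^\omega\,\E\big[\varrho_s^\omega;\,\varrho_s\ge1\big]\le C(1+s)^{\max(\omega,-4)/2}.
\]
The last bound follows from Brownian scaling. For $\omega<0$ we also use monotonicity in the starting point, and the fact that in dimension greater than $4$ the process started from $0$ has a finite moment of order $-4$.

By the Cauchy--Schwarz inequality, the process in $D'$ survives to time $n$ with probability at least $\Phi(x)^2/\E^x\Sigma_n^2$. Its particles never visit $B$, and $\Uo$ agrees with $U_1$ off $B$. So, by induction on $n$, this survival probability is at most $q_n(x)$. Combining \eqref{eq:second} and \eqref{eq:start}, we get for $t\ge1$
\begin{equation}\label{eq:qlow}
q(t)\ge c\Big(\int_0^t(1+s)^{\max(\omega,-4)/2}\,ds\Big)^{-1}.
\end{equation}

In all cases $q(t)\ge ct^{-2}$. So condition (iii) of Proposition \ref{prop:equiv} fails, which proves (a). If $\gamma<k-4$, then $\omega<-2$ and $Q(t)\ge q(t)\ge c$; with \eqref{eq:start} this proves (c). If $k-4<\gamma<k$, then \eqref{eq:qlow} reads $q(t)\ge ct^{-2+(k-\gamma)/2}$. Lemma \ref{lem:qbar} then gives
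\[
Q(t)\ge\bar q(t)\ge c\sqrt{q(t)}\ge c\,t^{-1+(k-\gamma)/4}.
\]

\subsection{The upper bound}

Let $\gamma<k$. We use the test function method of Mitidieri and Pokhozhaev \cite{MP01}. Choose smooth cutoffs with values in $[0,1]$: $\eta_1$ is supported in $(1/4,2)$ and equals $1$ on $[1/2,1]$, and $\eta_2$ is supported in $\{|y|<2\}$ and equals $1$ on $\{|y|\le1\}$. Put $\eta(s,y)=\eta_1(s/t)\eta_2(y/\sqrt t)$. By \eqref{eq:mild}, $u$ is a weak solution of $\partial_su=(L+\lambda)u-\lambda u^2$ with Dirichlet conditions. Testing against $\vp\eta^4$ and using \eqref{eq:reduce},
\[
\lambda\iint u^2\vp\eta^4=\iint u\,\vp\,\big(\partial_s+\tfrac12\Delta_y+\nabla\log g\cdot\nabla_y\big)\eta^4\le\frac Ct\iint u\,\vp\,\eta^2 .
\]
Here we used that $|\nabla\log g|\le C/\sqrt t$ wherever $\nabla_y\eta\ne0$. By the Cauchy--Schwarz inequality,
\[
\iint u^2\vp\eta^4\le\frac C{t^2}\iint_{\{\eta>0\}}\vp\le C\,t^{-1+(k-\gamma)/2}.
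\]
Since $u$ decreases in time, the left side is at least $c\,t\,\nu(u(t,\cdot)^2)\ge c\,tQ(t)^2$. Hence $Q(t)\le Ct^{-1+(k-\gamma)/4}$. Both bounds on $Q$ transfer to every starting point by \eqref{eq:start}. This proves (b) and completes the proof of Theorem \ref{thm:examples}.\qed

\begin{thebibliography}{DLG02}

\bibitem[ADH14]{ADH14} R.~Abraham, J.-F.~Delmas and P.~Hoscheit. Exit times for an increasing L\'evy tree-valued process. \emph{Probab. Theory Related Fields}, 159:357--403, 2014.

\bibitem[Agm82]{Ag82} S.~Agmon. \emph{Lectures on exponential decay of solutions of second-order elliptic equations}. Princeton University Press, 1982.

\bibitem[Ald93]{Al93} D.~Aldous. The continuum random tree. III. \emph{Ann. Probab.}, 21:248--289, 1993.

\bibitem[AH83]{AH83} S.~Asmussen and H.~Hering. \emph{Branching processes}. Birkh\"auser, 1983.

\bibitem[AN78]{AN78} K.~B.~Athreya and P.~Ney. A new approach to the limit theory of recurrent Markov chains. \emph{Trans. Amer. Math. Soc.}, 245:493--501, 1978.

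\bibitem[Ber16]{Be18} G.~Berzunza. On scaling limits of multitype Galton--Watson trees with possibly infinite variance. arXiv:1605.04810.

\bibitem[BGT87]{BGT87} N.~H.~Bingham, C.~M.~Goldie and J.~L.~Teugels. \emph{Regular variation}. Cambridge University Press, 1987.

\bibitem[CKM25]{CKM25} N.~Cardona-Tob\'on, A.~E.~Kyprianou and P.~Mart\'in-Ch\'avez. Critical non-local spatial branching processes with infinite variance conditioned on survival. arXiv:2507.17858.

\bibitem[Dav89]{Da89} E.~B.~Davies. \emph{Heat kernels and spectral theory}. Cambridge University Press, 1989.

\bibitem[DS84]{DS84} E.~B.~Davies and B.~Simon. Ultracontractivity and the heat kernel for Schr\"odinger operators and Dirichlet Laplacians. \emph{J. Funct. Anal.}, 59:335--395, 1984.

\bibitem[DLG02]{DLG02} T.~Duquesne and J.-F.~Le Gall. Random trees, L\'evy processes and spatial branching processes. \emph{Ast\'erisque}, 281, 2002.

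\bibitem[FR24]{FR24} F.~Foutel-Rodier. A moment approach for the convergence of spatial branching processes to the Continuum Random Tree. arXiv:2412.16035.

\bibitem[HP26]{HP26} E.~Horton and E.~Powell. Convergence to the Brownian CRT for critical branching Markov processes. arXiv:2601.05906.

\bibitem[Mie08]{Mi08} G.~Miermont. Invariance principles for spatial multitype Galton--Watson trees. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 44:1128--1161, 2008.

\bibitem[MP01]{MP01} E.~Mitidieri and S.~I.~Pokhozhaev. A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities. \emph{Proc. Steklov Inst. Math.}, 234, 2001.

\bibitem[Mos64]{Mo64} J.~Moser. A Harnack inequality for parabolic differential equations. \emph{Comm. Pure Appl. Math.}, 17:101--134, 1964.

\bibitem[Num78]{Nu78} E.~Nummelin. A splitting technique for Harris recurrent Markov chains. \emph{Z. Wahrsch. Verw. Gebiete}, 43:309--318, 1978.

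\bibitem[Pow19]{Po19} E.~Powell. An invariance principle for branching diffusions in bounded domains. \emph{Probab. Theory Related Fields}, 173:999--1062, 2019. arXiv:1512.00031.

\bibitem[dR16]{dR16} L.~de Rapha\'elis. Scaling limit of the subdiffusive random walk on a Galton--Watson tree in random environment. arXiv:1608.07061.

\bibitem[dR17]{dR17} L.~de Rapha\'elis. Scaling limit of multitype Galton--Watson trees with infinitely many types. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 53:200--225, 2017. arXiv:1405.3916.

\bibitem[RT26]{RT26} L.~Rossi and O.~Tough. Sharp dimension threshold for unique FKPP steady states and BBM recurrence. arXiv:2610.17121.

\bibitem[Sag21]{Sa21} S.~Sagitov. Critical Galton--Watson processes with overlapping generations. arXiv:2107.11031.

\bibitem[SS15]{SS18} E.~Schertzer and F.~Simatos. Height and contour processes of Crump--Mode--Jagers forests (I): general distribution and scaling limits in the case of short edges. arXiv:1506.03192.

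\bibitem[Sla68]{Sl68} R.~S.~Slack. A branching process with mean one and possibly infinite variance. \emph{Z. Wahrsch. Verw. Gebiete}, 9:139--145, 1968.

\bibitem[Sla72]{Sl72} R.~S.~Slack. Further notes on branching processes with mean 1. \emph{Z. Wahrsch. Verw. Gebiete}, 25:31--38, 1972.

\bibitem[Str88]{St88} D.~W.~Stroock. Diffusion semigroups corresponding to uniformly elliptic divergence form operators. In \emph{S\'eminaire de Probabilit\'es XXII}, Lecture Notes in Math. 1321, pages 316--347. Springer, 1988.

\end{thebibliography}
\end{document}
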